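\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cb}{\underline{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[A short proof of shock formation]{A short proof of shock formation for a quasilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao and Yu on shock formation for
\[
-\big(1+3G''(0)(\p_t\phi)^2\big)\p_t^2\phi+\Delta\phi=0
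\]
in three space dimensions, with short pulse data of width $\delta$. No symmetry or non-degeneracy is assumed. In coordinates adapted to the incoming characteristics, the equation becomes a first order system that is regular at the shock. A single energy inequality, written for Alinhac's good unknowns, controls any number of derivatives with a fixed power weight in time. Taylor's formula then removes the weight.

The proof also gives the shock time up to $O(\delta)$, and $C^\infty$ regularity in these coordinates up to the shock. In the equality case of the Miao--Yu shock condition, their bound on the shock time has to be relaxed by $O(\delta)$, as we show by an example.
\end{abstract}
\maketitle

\section{Introduction}

We consider the quasilinear wave equation
\begin{equation}\label{eq}
-\big(1+a(\p_t\phi)^2\big)\p_t^2\phi+\Delta\phi=0,\qquad a=3G''(0)\neq0,\tag{$\star$}
\end{equation}
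on $\mathbb{R}^{1+3}$. Its wave speed is $c=(1+a(\p_t\phi)^2)^{-1/2}$. Miao and Yu \cite{MY} proved that a thin incoming pulse which is steep enough at one point develops a shock. Our purpose is to prove their theorem by a short and self-contained argument.

\medskip

The first descriptions of such singularities without symmetry are due to Alinhac \cite{Al1,Al2}. He took the characteristic hypersurfaces as unknowns, which leads to a regular \emph{blow-up system}. He estimated its linearization by means of a \emph{good unknown}, a device that goes back to \cite{Al0}, and solved the system by Nash--Moser iteration. His data satisfy a non-degeneracy condition.

Christodoulou \cite{Ch} dispensed with both the iteration and the non-degeneracy condition by a detailed study of the Lorentzian geometry of the solution; see also \cite{CM,Sp}. His top order energies may blow up at the shock, and a \emph{descent scheme} recovers bounds at lower orders. The proof in \cite{MY} combines this method with the short pulse ansatz of \cite{Ch2}. The same geometric method underlies the later work on short pulses \cite{LY,DXY1,DXY2}, and its estimates are an input to \cite{KWYY}.

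For the Euler equations with non-degenerate data there are two other approaches. One is the self-similar analysis of \cite{BSV}. The other is due to Shkoller and Vicol \cite{SV}, who use coordinates that flatten the fast characteristic surfaces and obtain estimates for differentiated Riemann variables with no loss of derivatives.

\medskip

Our argument is closest to Alinhac's, and we borrow his blow-up system and his good unknown. From Christodoulou we take the strategy of allowing the top order energy to blow up at a rate that does not depend on the order. Direct estimates in flattened coordinates, without derivative loss, appear in \cite{SV}. We also wait for a time $O(\delta)$ so that outgoing radiation can leave the pulse. This idea is used by Ding, Xin and Yin \cite{DXY1,DXY2}, and it is remarked in \cite{DXY1} that the methods of that paper remove the radiation condition of \cite{MY}. The contribution of the present paper is the way the estimates are closed, in Sections \ref{sec:energy} and \ref{sec:end}.

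\subsection{Heuristics}
Write $x=r\theta$ with $\theta\in\Sp$, and put
\begin{equation}\label{scale}
r=-t+\delta s,\qquad r\phi=\delta^{3/2}f(t,s,\theta).
\end{equation}
If terms of size $\delta$ are dropped, $q=\p_sf$ solves the Burgers type equation $\p_tq+\frac{aq^2}{2t^2}\p_sq=0$. Suppose $q=2\chi(s,\theta)$ at $t=-2$. Then $q$ is constant along the curves $s=S^0(t,u,\theta)$, where
\begin{equation}\label{model}
S^0=u+2a\chi(u,\theta)^2\Lambda(t),\qquad \Lambda(t)=\frac1{|t|}-\frac12 .
\end{equation}
Neighboring curves meet when
\begin{equation}\label{mu0}
\mu^0=\p_uS^0=1+4a\chi\,\p_u\chi\,\Lambda(t)
\end{equation}
vanishes. This is only a motivation, because the dropped terms contain second derivatives of $f$. We have to show that they stay small all the way to the shock.

\subsection{The main result}
A \emph{profile} is a pair $(\phi_0,\phi_1)$ of smooth functions on $(-\infty,1]\times\Sp$ that vanish for $s\le0$. A family of profiles is \emph{bounded} if it is bounded in $C^k$ for every $k$. A profile defines the short pulse data
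\begin{equation}\label{data}
\phi(-2,x)=\delta^{3/2}\phi_0\Big(\frac{r-2}{\delta},\theta\Big),\qquad
\p_t\phi(-2,x)=\delta^{1/2}\phi_1\Big(\frac{r-2}{\delta},\theta\Big),\qquad r\le2+\delta .
\end{equation}

The \emph{no-outgoing-radiation data} of \cite{MY} start from a \emph{seed} $(\phi_1,\phi_2)$ of smooth functions that vanish for $s\le 0$ and do not depend on $\delta$. The function $\phi_0$ is the solution, vanishing for $s\le0$, of the linear ODE
\begin{equation}\label{ODE}
\p_s^2\phi_0+\delta\big(r^{-1}-ac^2\phi_1\p_s\phi_1\big)\p_s\phi_0=c^{-1}\p_s\phi_1+\delta^2\phi_2 ,
\end{equation}
where $r=2+\delta s$ and $c=(1+\delta a\phi_1^2)^{-1/2}$. For small $\delta$ these profiles form a bounded family, and
\begin{equation}\label{prepared}
\p_s^2\phi_0=\p_s\phi_1+O(\delta).
\end{equation}
These two properties are all that we need to prove shock formation. (For any bounded family, \eqref{prepared} also follows from the radiation condition $(\p_t-c\p_r)^2\phi=O(\delta^{3/2})$ of \cite{MY}, since the left side equals $2\delta^{-1/2}(\p_s^2\phi_0-\p_s\phi_1)+O(\delta^{1/2})$.)

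For $0\le u\le1$, let $\Cb_u$ be the incoming characteristic hypersurface issuing from the sphere $\{t=-2,\ r=2+\delta u\}$. It will be a graph $s=S(t,u,\theta)$, and we set
\[
\mu=\p_uS .
\]
The inverse density function of \cite{MY} equals $c\mu(1+\delta^2r^{-2}|\nabla_\theta S|^2)^{-1/2}$, which will be $(1+O(\delta))\mu$.

\begin{definition}
A \emph{shock forms at time $t^*$} if the following hold. For $-2\le t<t^*$ the solution is smooth inside $\Cb_1$, the functions $\phi$ and $\p\phi$ are uniformly bounded there, and $\mu>0$. For some $(u,\theta)$ we have $\mu\to0$ and $|\p_r\p_t\phi|\to\infty$ as $t\uparrow t^*$.
\end{definition}

\begin{MainTheorem}
Take the no-outgoing-radiation data with seed $(\phi_1,\phi_2)$, and suppose that
\begin{equation}\label{cond}
G''(0)\,\phi_1\,\p_s\phi_1\le-\tfrac16
\end{equation}
at some point of $(0,1]\times\Sp$. There are constants $\delta_0$ and $C$, depending only on $G''(0)$ and the seed, such that for $\delta<\delta_0$ a shock forms at a time $t^*\le-1+C\delta$. If the inequality \eqref{cond} is strict at some point, then $t^*<-1$.
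\end{MainTheorem}

\begin{remark}
In \cite{MY} the shock is said to form before $t=-1$ even when the minimum of $G''(0)\phi_1\p_s\phi_1$ is exactly $-\frac16$. In that case the term $C\delta$ cannot be dropped: Proposition \ref{prop:example} gives such a seed with $t^*>-1$ for all small $\delta$. The Main Theorem is the theorem of \cite{MY} with this one necessary correction.
\end{remark}

We deduce the Main Theorem from a more precise result, which needs no condition on the outgoing radiation. Given a profile, put
\[
\chi=\tfrac12(\phi_1+\p_s\phi_0),\qquad \kappa=\max_{[0,1]\times\Sp}\,(-a\chi\,\p_s\chi).
\]

\begin{theorem}\label{thm:general}
Let $\cP$ be a bounded family of profiles on which $\kappa$ has a positive lower bound. There are $\delta_0$ and $C$ such that, for $\delta<\delta_0$ and every profile in $\cP$, a shock forms at a time $t^*$ with
\[
\Big|t^*+\frac{4\kappa}{2\kappa+1}\Big|\le C\delta .
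\]
Up to that time $|\phi|\le C\delta^{3/2}$, $|\p\phi|\le C\delta^{1/2}$ and $|\mu-\mu^0|\le C\delta$. As functions of $(t,u,\theta)$, the quantities $r$, $\phi$ and $\p\phi$ are $C^\infty$ on $[-2,t^*]\times[0,1]\times\Sp$.
\end{theorem}

\subsection{Main features of the proof}
The proof has three ingredients.

(1) \emph{A regular system.} In the coordinates $(t,u,\theta)$, the function $S$ and the first derivatives of $f$ solve a first order system with no negative powers of $\mu$. We commute it with $\p_t$, $\p_u$ and the rotations of $\theta$.

(2) \emph{One energy inequality.} After $n$ commutations, the good unknowns absorb all derivatives of $S$ of order $n+1$, so no derivative is lost. The commutator terms have coefficients that grow with $n$. However, each of them is multiplied by a quantity that the energy controls without a factor $\mu^{-1}$. The singular coefficient in Gronwall's inequality is therefore $C_0/\mu$, with $C_0$ independent of $n$.

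(3) \emph{Descent by Taylor's formula.} If $\mu>0$ up to time $T$, then $\mu\gtrsim T-t$. So (2) bounds $n$ derivatives in $L^2$ with a weight $(T-t)^K$, where $K$ is independent of $n$. Time derivatives are among those estimated, and $K+1$ integrations in $t$ remove the weight.

Several parts of the geometric method are thus not needed: the null structure equations and deformation tensors, the elliptic estimates and renormalized transport equations at top order, the second energy and its coercive angular term, the one-sided bound on $\mu^{-1}\p_u\mu$, and the hierarchy of energy estimates in the descent. There is no iteration scheme either.

We use Sobolev embedding, smooth extension across a boundary, the method of characteristics for Hamilton--Jacobi equations, and the classical local theory \cite{Ma,Ho}. The local theory is used in the following form. Smooth compactly supported data with $1+a(\p_t\phi)^2>0$ have a unique local smooth solution. It continues as long as $c$, $\p\phi$ and $\p^2\phi$ are bounded. Inside an incoming characteristic hypersurface it depends only on the data inside that hypersurface. No estimate from the literature on shocks is used.

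\section{The equations in optical coordinates}

Throughout, $i$ ranges over $0,1,2,3$ and $j$ over $1,2,3$. Let $\Omega_j$ be the rotation fields on $\Sp$. They are divergence free and $\sum\Omega_j^2=\Delta_{\Sp}$. Write $D_0,D_s,D_j$ for the fields $\p_t,\p_s,\Omega_j$ of the coordinates $(t,s,\theta)$ in \eqref{scale}, and set
\[
q=D_sf,\qquad p=q+\delta D_0f,\qquad\text{so that}\qquad \p_t\phi=\delta^{1/2}p/r .
\]
Since $r\Delta\phi=(\p_r^2+r^{-2}\Delta_{\Sp})(r\phi)$, equation \eqref{eq} becomes
\begin{equation}\label{feq}
2D_0D_sf+2\beta D_s^2f=\delta\sum_ig_iD_i^2f,
\end{equation}
where
\[
g_0=-1,\qquad g_j=\gamma=\frac1{r^2+\delta ap^2},\qquad \beta=\tfrac12ap^2\gamma .
\]
The graph $s=S(t,u,\theta)$ is characteristic when $2\p_tS-\delta(\p_tS)^2+\delta\gamma\sum_j(\Omega_jS)^2=2\beta$. The hypersurfaces $\Cb_u$ correspond to the root
\begin{equation}\label{HJ}
\p_tS=\delta^{-1}\Big(1-\Big(1-2\delta\beta+\delta^2\gamma\sum_j(\Omega_jS)^2\Big)^{1/2}\Big),\qquad S(-2,u,\theta)=u .
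\end{equation}

Where $\mu>0$ we use $(t,u,\theta)$ as coordinates and call them \emph{optical coordinates}. Unless stated otherwise, $\p_t,\p_u,\Omega_j$ now refer to these coordinates. Put
\[
\ep=\delta^{1/2},\qquad Y_0=\ep\p_t,\qquad Y_j=\ep\Omega_j,\qquad v_i=\ep D_if,\qquad V=(S,q,v_0,\dots,v_3).
\]
Then $r=-t+\delta S$ and $p=q+\ep v_0$. Hence $\beta$ and $\gamma$ are smooth functions of $(\ep,t,V)$ when $V$ is bounded, $t$ is bounded away from $0$, and $\ep$ is small.

\begin{lemma}[The blow-up system]
We have
\begin{align}
2\p_tS+\sum_ig_i(Y_iS)^2&=2\beta,\label{E}\\
2\p_tq&=\sum_ig_i\big(Y_iv_i-Y_iS\,Y_iq\big),\label{T}\\
\p_uv_i&=\mu\,Y_iq-\p_uq\,Y_iS,\label{C1}\\
Y_0v_i-Y_iv_0&=Y_0S\,Y_iq-Y_iS\,Y_0q.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{E} is the characteristic equation. The chain rule gives $D_s=\mu^{-1}\p_u$ and $\ep D_i=Y_i-(Y_iS)D_s$. So $\p_uf=q\,\p_uS$ and $v_i=Y_if-q\,Y_iS$, and cross differentiation gives \eqref{C1} and \eqref{C2}. Since $D_sv_i=\ep D_iq$, we have
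\[
\delta D_i^2f=Y_iv_i-Y_iS\,Y_iq+(Y_iS)^2D_sq,\qquad D_0D_sf=\p_tq-\p_tS\,D_sq .
\]
Insert these in \eqref{feq}. The coefficient of $D_sq$ vanishes by \eqref{E}, and \eqref{T} remains.
\end{proof}

By finite speed of propagation, $f=0$ for $s\le0$. Hence
\begin{equation}\label{vanish}
q\text{ and }v\text{ vanish to infinite order at }u=0 .
\end{equation}
We write $Z^\alpha$ for an ordered product of $|\alpha|$ fields from $\{\p_t,\p_u,\Omega_1,\Omega_2,\Omega_3\}$, and use the pointwise norms
\[
|\varphi|_n^2=\sum_{|\alpha|\le n}|Z^\alpha\varphi|^2 .
\]
Integrals are taken with respect to $dt\,du\,d\theta$ or $du\,d\theta$.

\section{Initial data, bootstrap assumption and the main estimates}

Fix a bounded family $\cP$ of profiles and a time $t_1\in[-1,0)$. All constants may depend on $a$, $\cP$ and $t_1$.

\subsection{The initial layer}
High time derivatives of $f$ need not be bounded uniformly in $\delta$ at $t=-2$. They become bounded once the outgoing waves have crossed the pulse.

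\begin{lemma}\label{lem:layer}
Let $L\ge2$ be an integer and $t_0=-2+L\delta$. If $\delta$ is small depending on $L$, then the solution and the hypersurfaces $\Cb_u$ are smooth for $-2\le t\le t_0$. On this interval $\mu=1+O(\delta)$, and $f,p,q,D_jf$ are $O(1)$. At $t=t_0$,
\[
|V|_{L-1}\le C,\qquad \|S-u\|_{C^k([0,1]\times\Sp)}+\|q-2\chi\|_{C^k([0,1]\times\Sp)}\le C_k\delta\quad\text{for all }k .
\]
The constants may depend on $L$.
\end{lemma}

\begin{proof}
Extend the profiles to a bounded family supported in $0\le s\le2$. This does not affect the solution inside $\Cb_1$. In this proof we use the coordinates $(\tau,s,\theta)$, with $\tau=(t+2)/\delta\in[0,L]$.

\emph{Step 1: existence.} Let $B=\p_\tau+\p_s$ and $z_j=\delta r^{-1}\Omega_jf$. Then $Br=0$ and $p=Bf$. The vector $U=(p,q,z)$ solves the symmetric hyperbolic system
\[
\Big(1+\frac{\delta ap^2}{r^2}\Big)Bp=\p_sq+\frac\delta r\sum_j\Omega_jz_j,\qquad Bq=\p_sp,\qquad Bz_j=\frac\delta r\Omega_jp .
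\]
It is supported in $0\le s\le2+3\tau$, where $1\le r\le3$. Every non-constant coefficient carries a factor $\delta$. Commuting with $\p_s$ and $\Omega_j$, the usual energy inequality on $\mathbb{R}\times\Sp$ gives
\[
\|U(\tau)\|_{H^k}\le C\|U(0)\|_{H^k}+C_k\delta\int_0^\tau\|U\|_{H^k}\,d\tau',
\]
where $C_k$ depends on $\sup\|U\|_{H^3}$. For small $\delta$ the solution therefore exists up to $\tau=L$, with uniform bounds in every $H^k$. The system then bounds the $\tau$-derivatives. Since $f=\int_0^sq$, all derivatives of $f$ in $(\tau,s,\theta)$ are $O(1)$ for $s\le2$.

\emph{Step 2: time derivatives.} Equation \eqref{feq} reads
\begin{equation}\label{fast}
(\p_\tau+2\p_s)\p_\tau f=\delta\mathcal N,\qquad \mathcal N=\delta\gamma\Delta_{\Sp}f-2\beta\,\p_s^2f .
\end{equation}
We claim that, for $0\le l\le L$ and every product $\p^\alpha$ of the fields $\p_\tau,\p_s,\Omega_j$,
\begin{equation}\label{gain}
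\p_\tau^l\p^\alpha f=O(\delta^l)\qquad\text{for } l\le\tau\le L,\ s\le2 .
\end{equation}
The case $l=0$ is Step 1. Assume the claim for all exponents up to $l$. Since $\p_\tau r=-\delta$, the chain rule gives $\p_\tau^l\p^\alpha\mathcal N=O(\delta^l)$ for $\tau\ge l$. Apply $\p_\tau^l\p^\alpha$ to \eqref{fast} and integrate along $\p_\tau+2\p_s$, starting from $s=0$, where $f$ vanishes to infinite order. The integration takes $\tau$-time at most $1$, so we obtain the claim for $l+1$.

Equation \eqref{fast} also says that $\p_\tau(\p_\tau f+2q)=\delta\mathcal N$. At $\tau=0$ we have $\p_\tau f+2q=r\phi_1+\p_s(r\phi_0)=4\chi+O(\delta)$. With \eqref{gain} for $l=1$, this gives $q=2\chi(s,\theta)+O(\delta)$ at $\tau=L$, in every $C^k$.

\emph{Step 3: the characteristics.} In the variable $\tau$, \eqref{HJ} is a Hamilton--Jacobi equation whose Hamiltonian is $O(\delta)$, with all its derivatives, on bounded sets. The method of characteristics gives a smooth solution on $[0,L]$ with $S=u+O(\delta)$ in every $C^k$.

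At $\tau=L$, by \eqref{gain}, all derivatives of $f$ of order at most $L$ with respect to $D_0=\delta^{-1}\p_\tau$, $D_s$ and $D_j$ are $O(1)$. The right side of \eqref{HJ} is a smooth function of $(\delta,r,p,\Omega S)$, also at $\delta=0$. Differentiating \eqref{HJ} repeatedly therefore bounds $|S|_{L-1}$ at $t_0$, and the chain rule bounds $|V|_{L-1}$.
\end{proof}

\subsection{The bootstrap assumption and the main estimates}
With $S^0$ as in \eqref{model}, put
\[
V^0=(S^0,2\chi,0),\qquad \eta=\frac{|t_1|}{32},\qquad \cD_T=[t_0,T]\times[0,1]\times\Sp\quad(t_0\le T\le t_1).
\]
We study smooth solutions of \eqref{E}--\eqref{vanish} on $\cD_T$ under the assumption
\begin{equation}\label{B}
\mu>0\quad\text{and}\quad|V-V^0|_2\le\eta\qquad\text{on }\cD_T.\tag{B}
\end{equation}
The core of the paper is the following gain of two derivatives.

\begin{proposition}\label{prop:gain}
There are $\delta_1>0$ and an integer $m_0\ge4$, depending only on $a$, $\cP$ and $t_1$, with the following property. Let $\delta\le\delta_1$ and $m\ge m_0$. Assume \eqref{B}, and assume
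\begin{equation}\label{hyp}
|V|_m\le M\ \text{ on }\cD_T,\qquad |V|_{2m-2}\le M\ \text{ and }\ \mu\ge\tfrac12\ \text{ at }t=t_0 .
\end{equation}
Then $|V|_{m+2}\le C(m,M)$ on $\cD_T$. The constant does not depend on $\delta$, $t_0$, $T$ or $\min\mu$.
\end{proposition}

It leads to the main estimates.

\begin{theorem}\label{thm:est}
There are $\delta_0$ and $C$ such that, for $\delta<\delta_0$ and every profile in $\cP$, there is a time $t^*\in(-2,t_1]$ with the following properties.
\begin{enumerate}
\item For $-2\le t<t^*$ the solution is smooth inside $\Cb_1$, and $\mu>0$. The functions $f$ and $V$ extend to $C^\infty$ functions on $[-2,t^*]\times[0,1]\times\Sp$.
\item On this set $|f|+|p|+|q|+\sum_j|D_jf|\le C$ and $|\mu-\mu^0|\le C\delta$. At $t=t^*$ we have $|\p_u(p-2\chi)|\le C\delta$.
\item Either $t^*=t_1$, or $\mu$ vanishes at some point with $t=t^*$.
\end{enumerate}
\end{theorem}

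Both statements are proved in Section \ref{sec:end}.

\section{The inverse density function}

We first show that a solution with bounded derivatives is close to $V^0$.

\begin{lemma}\label{lem:close}
Suppose that the solution of Lemma \ref{lem:layer} extends to $\cD_T$, with $|V|_{m+2}\le M$ there. If $\delta$ is small, then on $\cD_T$
\[
|v|_m\le C\ep,\qquad |q-2\chi|_m+|S-S^0|_m\le C\delta,\qquad C=C(m,M,L).
\]
\end{lemma}

\begin{proof}
Each $Y_i$ carries a factor $\ep$. So \eqref{C1} gives $|\p_uv|_{m+1}\le C\ep$, and integration from $u=0$ gives $|v|_{m+1}\le C\ep$. Then \eqref{T} gives $|\p_tq|_m\le C\delta$, and integration from $t_0$ gives $|q-2\chi|_m\le C\delta$. It follows that $|\beta-2a\chi^2t^{-2}|_m\le C\delta$. Since $\p_tS^0=2a\chi^2t^{-2}$, equation \eqref{E} gives $|\p_t(S-S^0)|_m\le C\delta$. Integrate once more from $t_0$, where $\Lambda(t_0)=O(\delta)$.
\end{proof}

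The next lemma is the only lower bound on $\mu$ that we need.

\begin{lemma}\label{lem:mu}
Under \eqref{B}, we have $\mu\ge\eta\,(T-t)$ on $\cD_T$.
\end{lemma}

\begin{proof}
Fix $(u,\theta)$ and put $b=4a\chi\,\p_u\chi$, so that $\mu^0=1+b\Lambda$. If $\mu\ge\frac12$ on $[t_0,T]$, there is nothing to prove. Otherwise $b\Lambda\le-\frac14$ at some time. Since $0\le\Lambda\le1/|t_1|$, this forces $b\le-|t_1|/4=-8\eta$. Hence $\p_t\mu\le bt^{-2}+\eta\le-\eta$ on all of $[t_0,T]$. Integrate backwards from $\mu(T)>0$.
\end{proof}

\section{The mechanism of shock formation}

In this section we assume Theorem \ref{thm:est} and deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $t_1$ so that $4\kappa\Lambda(t_1)\ge2$ for all profiles in $\cP$. By Theorem \ref{thm:est},
\[
0\le\min_{u,\theta}\mu(t^*,u,\theta)=1-4\kappa\Lambda(t^*)+O(\delta).
\]
For small $\delta$ this excludes $t^*=t_1$. So the minimum is zero, and $\Lambda(t^*)=(4\kappa)^{-1}+O(\delta)$. Since $\Lambda'\ge\frac14$, we get $t^*=-4\kappa/(2\kappa+1)+O(\delta)$.

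The bounds and the regularity of $\phi$ and $\p\phi$ follow from the formulas, in the original variables,
\[
\phi=\frac{\delta^{3/2}f}r,\qquad \p_t\phi=\frac{\delta^{1/2}p}r,\qquad \p_r\phi=\frac{\delta^{1/2}q-\phi}r,\qquad \Omega_j\phi=\frac{\delta^{3/2}D_jf}r .
\]
Now let $\mu(t^*,u,\theta)=0$. Then $4a\chi\,\p_u\chi\,\Lambda(t^*)=-1+O(\delta)$, so $|\p_u\chi(u,\theta)|\ge1/C$. Hence $\p_up\ne0$ at $(t^*,u,\theta)$, and
\[
\p_r\p_t\phi=\frac{\delta^{-1/2}\p_up}{r\mu}-\frac{\delta^{1/2}p}{r^2}
\]
blows up as $t\uparrow t^*$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{prepared}, we have $\chi=\phi_1+O(\delta)$ and $\p_s\chi=\p_s\phi_1+O(\delta)$. So $\kappa=\kappa_1+O(\delta)$, where $\kappa_1=\max(-a\phi_1\p_s\phi_1)$. By Theorem \ref{thm:general}, a shock forms at
\begin{equation}\label{time}
t^*=-\frac{4\kappa_1}{2\kappa_1+1}+O(\delta).
\end{equation}
Condition \eqref{cond} says that $\kappa_1\ge\frac12$, which gives $t^*\le-1+C\delta$. If the inequality is strict somewhere, then $\kappa_1>\frac12$, and $t^*<-1$ for small $\delta$.
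\end{proof}

In the equality case, a pulse that starts slightly farther out breaks slightly later.

\begin{proposition}\label{prop:example}
There is a seed with $\min G''(0)\phi_1\p_s\phi_1=-\frac16$ such that $t^*>-1$ for all small $\delta$.
\end{proposition}

\begin{proof}
Choose $\zeta\in C_c^\infty((0,1))$ with $\max(-a\zeta\zeta')=\frac12$. For $0<\sigma<\frac12$, let
\[
\phi_1(s)=\sigma^{1/2}\zeta\big((s-\tfrac12)/\sigma\big),\qquad \phi_2=0 .
\]
Then $\kappa_1=\frac12$. Put $\lambda=1+\delta/4$ and $\tilde\delta=\sigma\delta/\lambda$. The function $\tilde\phi(t,x)=\lambda^{-1}\phi(\lambda(t+2)-2,\lambda x)$ also solves \eqref{eq}.

When $\phi_2=0$, equation \eqref{ODE} says that $\p_r(rc\,\p_r\phi)=r\,\p_r\p_t\phi$ at $t=-2$. This relation does not contain $\delta$ and is invariant under dilations. So for $r\le2+\tilde\delta$ the data of $\tilde\phi$ are the no-outgoing-radiation data of width $\tilde\delta$ with seed $(\lambda^{1/2}\zeta,0)$. Their profiles are bounded uniformly in $\sigma$ and $\delta$. By \eqref{time}, their shock time is $-2+2/(1+\lambda)+O(\sigma\delta)$, with a constant independent of $\sigma$.

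The dilation preserves $\mu$. Hence, for $\phi$, the function $\mu$ does not vanish on $\frac12\le u\le\frac12+\sigma$ before the time
\[
-2+\frac{2\lambda}{1+\lambda}-C\sigma\delta=-1+\frac{\delta}{8+\delta}-C\sigma\delta .
\]
Fix $\sigma$ with $C\sigma<\frac19$, so that this time exceeds $-1$. For all other $u$ we have $\chi=O(\delta)$, and so $\mu=1+O(\delta)$. Therefore $t^*>-1$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

Assume \eqref{B} and \eqref{hyp} with $m\ge4$, and put $n=2m-2$. We distinguish two kinds of constants.
\begin{itemize}
\item $C_0$ depends only on $a$, $\cP$ and $t_1$. In particular it is \emph{independent of $m$ and $M$}.
\item $C$ may also depend on $m$ and $M$.
\end{itemize}
By \eqref{B} we have $|V|_2\le C_0$, and in particular $\mu\le C_0$. The threshold $\delta_1$ will depend only on $a$, $\cP$ and $t_1$. We first take it so small that $\frac15\le\gamma\le2t_1^{-2}$.

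\subsection{The commuted equations}
Fix $Z^\alpha$ with $|\alpha|=n$, and write $\dot\varphi=Z^\alpha\varphi$. The good unknowns are
\begin{equation}\label{good}
Q=\mu\,\dot q-(\p_uq)\,\dot S,\qquad W_i=\dot v_i+(Y_iS)\,\dot q-(Y_iq)\,\dot S .
\end{equation}
We also set
\[
k_i=g_iY_iS,\qquad \cL=\p_t+\sum_ik_iY_i,\qquad F=2\cL Q-\mu\sum_ig_iY_iW_i .
\]
Note that $|k_i|\le C_0\ep$. The field $\cL$ is tangent to the null generators of $\Cb_u$.

\begin{lemma}\label{lem:comm}
Let $\rho=\mu|V|_n+|S|_n+|V|_{n-1}$. Then
\begin{align}
|\p_uW_i-Y_iQ|+|Y_0W_i-Y_iW_0|&\le C|V|_n,\label{curl}\\
|\cL\dot S|+|F|&\le C_0|\dot V|+C\rho.\label{source}
\end{align}
\end{lemma}

\begin{proof}
Apply $Z^\alpha$ to \eqref{E}--\eqref{C2}. Every resulting term is a bounded function of $(t,V)$ times a product of one or more factors $Z^{\alpha'}V$, of total order at most $n+2=2m$. At most one factor has order greater than $m$, and the others are bounded by $M$. So a term with no derivative of order $n+1$ is bounded by $C|V|_n$. Commuting $Z^\alpha$ with $Y_i$ produces only derivatives of order $n$. Write $\equiv$ for equality up to errors bounded by $C|V|_n$. Then \eqref{T}--\eqref{C2} give
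\begin{align*}
2\p_t\dot q&\equiv\sum_ig_i\big(Y_i\dot v_i-Y_iq\,Y_i\dot S-Y_iS\,Y_i\dot q\big),\\
\p_u\dot v_i&\equiv\mu\,Y_i\dot q+Y_iq\,\p_u\dot S-Y_iS\,\p_u\dot q-\p_uq\,Y_i\dot S,\\
Y_0\dot v_i-Y_i\dot v_0&\equiv Y_0S\,Y_i\dot q+Y_iq\,Y_0\dot S-Y_iS\,Y_0\dot q-Y_0q\,Y_i\dot S .
\end{align*}
In terms of \eqref{good}, these three relations are
\begin{equation}\label{lin}
2\cL\dot q\equiv\sum_ig_iY_iW_i,\qquad \p_uW_i\equiv Y_iQ,\qquad Y_0W_i\equiv Y_iW_0 .
\end{equation}
This proves \eqref{curl}.

In $Z^\alpha$ of \eqref{E}, the terms of order $n+1$ add up to $2\cL\dot S$. An $n$-th derivative of $q$ or $v$ occurs only when all $n$ derivatives fall on a single argument of $\beta$ or $\gamma$. The terms of this kind are
\[
\Big(2\p_V\beta-\sum_i(\p_Vg_i)(Y_iS)^2\Big)\cdot\dot V,
\]
and they are bounded by $C_0|\dot V|$. All other terms are bounded by $C(|S|_n+|V|_{n-1})$. This gives the bound for $\cL\dot S$. Finally,
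\[
F=\mu\Big(2\cL\dot q-\sum_ig_iY_iW_i\Big)-2\,\p_uq\,\cL\dot S+2(\cL\mu)\,\dot q-2(\cL\p_uq)\,\dot S .
\]
The first term is bounded by $C\mu|V|_n$, by \eqref{lin}. The coefficients of $\cL\dot S$, $\dot q$ and $\dot S$ in the other terms are bounded by $C_0$, because $|V|_2\le C_0$.
\end{proof}

\subsection{The energy current}
Put $h=(Q^2+\dot S^2)/\mu$ and
\begin{align*}
J^t&=(1+\ep k_0)h+\ep QW_0-\ep^2Q\sum_jk_jW_j+\frac{\ep^2\mu}2\Big(W_0^2+\gamma\sum_jW_j^2\Big),\\
J^u&=\frac12\Big(W_0^2+\gamma\sum_jW_j^2\Big)+\ep W_0\sum_ik_iW_i .
\end{align*}

\begin{lemma}\label{lem:current}
If $\delta_1$ is small enough, then $J^t\ge h/4$ and $J^u\ge|W|^2/20$. There are smooth functions $J^1,J^2,J^3$ such that
\begin{equation}\label{div}
\p_tJ^t+\p_uJ^u+\sum_j\Omega_jJ^j\le C_0\Big(\frac h\mu+|\dot V|^2\Big)+C\rho^2+C|V|_n\big(|Q|+|W|\big).
\end{equation}
\end{lemma}

\begin{proof}
With $x=Q/\sqrt\mu$ and $y_i=\ep\sqrt\mu\,W_i$,
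\[
J^t=(1+\ep k_0)h-\frac{x^2}2+\frac{(x+y_0)^2}2+\frac\gamma2\sum_jy_j^2-\ep x\sum_jk_jy_j .
\]
Both lower bounds now follow from $x^2\le h$, $\gamma\ge\frac15$ and $|\ep k_i|\le C_0\delta$.

To prove \eqref{div}, we expand
\begin{equation}\label{mult}
\Big(\frac Q\mu+\ep W_0\Big)F+\frac{2\dot S}\mu\,\cL\dot S
\end{equation}
into four pieces. Write $\simeq$ for equality up to errors bounded by $C|V|_n(|Q|+|W|)$. Since $|Q|+|W|\le C|V|_n$, these errors include all quadratic expressions in $(Q,W)$ with bounded coefficients. By \eqref{curl},
\begin{align*}
QY_iW_i&\simeq Y_i(QW_i)-\tfrac12\p_u(W_i^2),\\
W_0Y_iW_i&\simeq Y_i(W_0W_i)-\tfrac12Y_0(W_i^2),\\
2W_0Y_iQ&\simeq\p_u(W_0W_i)+Y_i(W_0Q)-Y_0(W_iQ).
\end{align*}
The four pieces of \eqref{mult} are therefore
\begin{align*}
\frac{2Q\cL Q+2\dot S\cL\dot S}\mu&=\p_th+\sum_iY_i(k_ih)-\mu h\Big(\p_t\frac1\mu+\sum_iY_i\frac{k_i}\mu\Big),\\
-\sum_ig_iQY_iW_i&\simeq\sum_i\Big[\tfrac12\p_u(g_iW_i^2)-Y_i(g_iQW_i)\Big],\\
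2\ep W_0\cL Q&\simeq\p_u(W_0^2)+\ep\sum_i\Big[\p_u(k_iW_0W_i)+Y_i(k_iW_0Q)-Y_0(k_iW_iQ)\Big],\\
-\ep\mu\sum_ig_iW_0Y_iW_i&\simeq\ep\sum_i\Big[\tfrac12Y_0(\mu g_iW_i^2)-Y_i(\mu g_iW_0W_i)\Big].
\end{align*}
The last term of the first line is bounded by $C_0h/\mu$. Recall that $Y_0=\ep\p_t$ and $g_0=-1$. The remaining terms on the right add up to $\p_tJ^t+\p_uJ^u+\sum_j\Omega_jJ^j$, and this defines the $J^j$.

On the other hand, \eqref{mult} is at most $h/\mu+|W|^2+F^2+|\cL\dot S|^2$. Now \eqref{div} follows from \eqref{source}.
\end{proof}

\subsection{The weighted estimate}

\begin{proposition}\label{prop:energy}
There is an integer $K\ge1$, depending only on $a$, $\cP$ and $t_1$, such that
\begin{equation}\label{weighted}
\int_{\cD_T}(T-t)^{2K}|V|_n^2\le C .
\end{equation}
\end{proposition}

\begin{proof}
With sums over all $Z^\alpha$ of order $n$, put
\[
E=|V|_{n-1}^2+\sum_\alpha J^t,\qquad H=\sum_\alpha J^u .
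\]
Solving \eqref{good} for $\dot q$ and $\dot v$ gives $|\dot V|^2\le C_0(h/\mu+|W|^2)$. Also $Q^2+\dot S^2=\mu h$ and $\mu\le C_0$. Hence
\begin{align}
|V|_n^2+\sum_\alpha\frac h\mu&\le C_0\Big(\frac E\mu+H\Big),\label{sing}\\
\rho^2+\sum_\alpha\big(Q^2+|W|^2\big)&\le C_0(E+H).\label{reg}
\end{align}
The point is that \eqref{reg} contains no factor $\mu^{-1}$. In \eqref{div}, the large constant $C$ can be placed entirely on the quantities in \eqref{reg}, because
\[
C|V|_n\sum_\alpha\big(|Q|+|W|\big)\le|V|_n^2+C'\sum_\alpha\big(Q^2+|W|^2\big).
\]
Sum \eqref{div} over $\alpha$, and add the inequality $\p_t|V|_{n-1}^2\le2|V|_{n-1}|V|_n\le2|V|_n^2$. We obtain
\begin{equation}\label{gron}
\p_tE+\p_uH+\sum_j\Omega_j\Big(\sum_\alpha J^j\Big)\le\frac{C_0}\mu E+C(E+H).
\end{equation}

With the constants of \eqref{gron}, choose $K$ so that $2K-1\ge C_0/\eta$, and put
\[
w=(T-t)^{2K-1}e^{-(C+1)(t+u)} .
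\]
By Lemma \ref{lem:mu}, $C_0/\mu\le(2K-1)/(T-t)$. Therefore
\[
\p_t(wE)+\p_u(wH)+\sum_j\Omega_j\Big(w\sum_\alpha J^j\Big)\le-w(E+H).
\]
Integrate over $\cD_T$. The angular terms integrate to zero. We have $w=0$ at $t=T$, and $H\ge0$ at $u=1$. At $u=0$ we have $H=0$, since $W=0$ there by \eqref{vanish}. Thus
\[
\int_{\cD_T}w(E+H)\le\int_{t=t_0}wE\le C,
\]
by \eqref{hyp}. Finally, \eqref{sing} and Lemma \ref{lem:mu} give $(T-t)|V|_n^2\le C_0(E+H)$. This proves \eqref{weighted}.
\end{proof}

\section{Descent and completion of the proof}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Let $|\alpha|\le n-K-1$ and $t_0\le t\le T$. Apply Taylor's formula at $t_0$ to $Z^\alpha V$, with integral remainder of order $K+1$. Since $t-t'\le T-t'$,
\[
\|Z^\alpha V(t)\|_{L^2}\le C+\int_{t_0}^t(T-t')^K\big\|\p_t^{K+1}Z^\alpha V(t')\big\|_{L^2}\,dt'\le C,
\]
by the Cauchy--Schwarz inequality and \eqref{weighted}. The embedding $H^2\subset L^\infty$ on $[0,1]\times\Sp$ gives $|V|_{n-K-3}\le C$ on $\cD_T$. We have $n-K-3=2m-K-5\ge m+2$ as soon as $m\ge K+7$. So we may take $m_0=K+7$.
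\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Take $m=m_0$, and apply Lemma \ref{lem:layer} with $L=2m$. For small $\delta$ it gives $|V|_{2m-1}\le C$ and $\mu\ge\frac12$ at $t_0$. Lemma \ref{lem:close} with $T=t_0$ then gives $|V-V^0|_m\le\eta/2$ at $t_0$.

We record a continuation principle. Suppose that $V$ is smooth up to and including time $T$, and that \eqref{B} holds. Then $f=\int_0^uq\mu\,du'$ is smooth, and $(t,u,\theta)\mapsto(t,x)$ is a diffeomorphism onto its image. So $\phi$ is smooth on the closed region inside $\Cb_1$ up to time $T$, and $c=1+O(\delta)$. Extend its Cauchy data at time $T$ smoothly across $\Cb_1$, apply local existence, and continue $S$ by solving \eqref{HJ}. This extends $V$ smoothly beyond $T$.

Let $t^*$ be the supremum of the times $T\le t_1$ such that the solution is smooth on $\cD_T$, with
\[
\mu>0\quad\text{and}\quad|V-V^0|_m\le\eta .
\]
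By the continuation principle, $t^*>t_0$. For $T<t^*$, both \eqref{B} and \eqref{hyp} hold, with $M$ independent of $\delta$ and $T$. Proposition \ref{prop:gain} gives $|V|_{m+2}\le C$, and Lemma \ref{lem:close} gives $|V-V^0|_m\le C\ep$. We now fix $\delta_0\le\delta_1$ so that the preceding smallness conditions hold and $C\ep\le\eta/2$.

For fixed $\delta<\delta_0$, apply Proposition \ref{prop:gain} again with $m+2,m+4,\dots$ in place of $m$. This is allowed because $\delta_1$ does not depend on $m$, and $V$ is smooth at $t_0$. Every derivative of $V$ is therefore bounded on $[t_0,t^*)$, by a constant that may now depend on $\delta$. So $V$ and $f$ extend smoothly to $t=t^*$, which proves (1).

Part (2) follows from Lemma \ref{lem:layer} for $t\le t_0$. For $t\ge t_0$ it follows from Lemma \ref{lem:close}, since $p=q+\ep v_0$ and $D_jf=v_j/\ep$.

Finally, suppose that $t^*<t_1$ and that $\mu>0$ everywhere at $t=t^*$. Since $|V-V^0|_m\le\eta/2$ up to $t^*$, the continuation principle extends the solution beyond $t^*$, with $\mu>0$ and $|V-V^0|_m\le\eta$. This contradicts the definition of $t^*$, and proves (3).
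\end{proof}

\end{document}
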